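\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\OO}{{\mathscr O}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\HH}{{\mathrm H}}
\newcommand{\IH}{{\mathrm{IH}}}
\newcommand{\Gr}{{\mathrm{Gr}}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cC}{{\mathcal C}}

\begin{document}

\title{Covering families of curves on quintic threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that curves of geometric genus $g\geq 3$ which cover a very general quintic threefold depend on at most $g$ parameters, whatever their degree. The main step is to show that the quintic is not dominated by any other threefold of Kodaira dimension zero. This is deduced by specialization from the corresponding theorem of Karzhemanov and Konovalov for K3 surfaces.
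\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Families of curves on Calabi-Yau threefolds}

Curves on a Calabi-Yau threefold have expected dimension zero. Rigid ones do exist in abundance: on a general quintic, Zahariuc \cite{Za} constructed rigid stable maps with smooth source of every genus and every large degree. Much less is known about how far the expectation can fail. The Clemens conjecture \cite{Cl} says that rational curves on a very general quintic never move, and it is known only in low degrees, see for instance \cite{Co}. Voisin \cite{Vo03} conjectured that a very general quintic is not covered by elliptic curves, and showed that this would follow from the Clemens conjecture.

Curves of positive genus certainly move. The plane sections of a quintic have genus $6$ and depend on $6$ parameters, and imposing a node lowers both numbers by one. The two conjectures are thus the cases $g=0$ and $g=1$ of a single expectation, that curves of geometric genus $g$ depend on at most $g$ parameters. We prove this for covering families of every genus $g\geq 3$, with no restriction on the degree.

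We work over $\C$. A \emph{covering family} of genus $g$ on a threefold $X$ consists of a smooth projective family $\pi:\cC\to B$ of connected genus $g$ curves over an irreducible variety, and a dominant morphism $f:\cC\to X$. We require the fibers $C_b$ to map birationally onto their images, and each image to occur for finitely many $b$. The dimension of the family is $\dim B$.

\begin{thm}\label{main}
Let $X$ be a very general quintic threefold and $g\geq 3$. Then every covering family of genus $g$ on $X$ has dimension at most $g$. Equality occurs for $g=3,4,5,6$.
\end{thm}

\begin{corollary}\label{points}
An irreducible curve through $k\geq 2$ very general points of $X$ has geometric genus at least $2k$. The least such genus is $4$ for $k=2$, and $6$ for $k=3$.
\end{corollary}

For comparison, the general bound for varieties of nonnegative Kodaira dimension is $g\geq k$ \cite{AA}.

Theorem \ref{main} is not a formal consequence of $K_X=0$. On a double cover of $\PP^3$ branched along an octic, the preimages of the lines have genus $3$ and depend on $4$ parameters. Their nodal members are Voisin's counterexamples \cite{Vo03} to the analogues of both conjectures. The next result says that, apart from families of surfaces, this is the only source of such behavior.

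\begin{thm}\label{extremal}
Let $X$ be a smooth projective threefold with trivial canonical bundle. A covering family of genus $g$ on $X$ has dimension at most $g+1$. If equality holds and $g\geq 3$, then one of the following is true:

$(a)$ $X$ is swept out by surfaces birational to K3 or abelian surfaces;

$(b)$ the curves are hyperelliptic, and they lift to a threefold of Kodaira dimension zero dominating $X$, on which their hyperelliptic involutions are induced by one birational involution.
\end{thm}

Most of the work goes into excluding $(b)$ for the quintic.

\begin{thm}\label{dominate}
Let $X$ be a very general quintic threefold. Every dominant rational map $X'\dashrightarrow X$ from a smooth projective threefold of Kodaira dimension zero is birational.
\end{thm}

In particular $X$ is not dominated by an elliptic Calabi-Yau threefold, which is a case of Voisin's conjecture. For $X'=X$ the statement is due to X. Chen \cite{Ch}.

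These results do not prove the Clemens conjecture, and the cases $g\leq 2$ remain open. In fact, removing the word ``covering'' from Theorem \ref{main} is equivalent to the finiteness part of that conjecture. Indeed, on a surface which is not uniruled, curves of genus $g$ move in dimension at most $g$, while on a uniruled surface large linear systems violate this bound.

\subsection{Specializing a cover}

As in \cite{Za}, we let the quintic break into two components meeting along a surface with trivial canonical class. The difficulty met there is that degenerate curves may move without being limits. We avoid it by specializing the threefold $X'$ instead of the curves. For this purpose a K3 surface is a better intersection than an abelian surface, so our components are a quadric and a cubic. Degenerations of this kind were used for self-maps in \cite{Ch}.

We rely on the following theorem, which extends Chen's work on self-maps of K3 surfaces.

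\begin{thm}[Karzhemanov--Konovalov \cite{KK}]\label{KK}
Let $S$ be a very general projective K3 surface. Every dominant rational map to $S$ from a smooth projective surface with trivial canonical class is an isomorphism.
\end{thm}

We quote this result and do not reprove it. It is used once, in Lemma \ref{graph}, for K3 surfaces of degree $6$. Theorem \ref{extremal} and the nonhyperelliptic case of Theorem \ref{main} are independent of it.

Theorem \ref{KK} controls the cover along the double surface, but says nothing about its degree in the transverse direction. To deal with that, we classify the possible limits of $X'$ and find that $X'$ has a smooth model with $b_3\leq 260$. Since $b_3(X)=204$, the pullback on $\HH^3$ must then have a large kernel modulo any prime dividing the degree. We will see that this is incompatible with the monodromy of quintics.

This is carried out in section 2. In section 3 we prove Theorem \ref{extremal} and exclude case $(a)$. For the latter we follow the approach of Voisin, who treated families of abelian varieties in \cite{Vo04}, together with the Green--Voisin method of infinitesimal invariants \cite{Gr}.

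\section{The degeneration and the limits of a cover}

Suppose that Theorem \ref{dominate} is false. Hilbert schemes have countably many components, so we obtain the following data: a dense open set $M$ in the space of smooth quintic forms, a connected finite \'etale cover $M'\to M$, and a smooth projective family over $M'$ of threefolds $X'$ of Kodaira dimension zero, with generically finite morphisms
$$\varphi:X'\longrightarrow X$$
of degree $\delta>1$. We will restrict this family to a pencil and describe its limits.

For very general $X$, the Hodge structure $\HH^3(X,\Q)$ is simple and has a $(3,0)$ part. A birational morphism of smooth threefolds changes $\HH^3(-,\Z)$ by a direct summand with no $(3,0)$ part, and $\varphi^*$ has no component in that summand modulo torsion. We may therefore compute
$$\varphi^*:\HH^3(X,\Z)\longrightarrow \HH^3(X',\Z)/\text{torsion}$$
on any smooth projective model of $X'$. On each model it multiplies the intersection form by $\delta$. Its kernel modulo a prime does not depend on the model.

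\subsection{A quadric and a cubic}

Choose very general forms $q,c,f$ on $\PP^4$ of degrees $2,3,5$, and consider the pencil $X_t=\{qc+tf=0\}$. The surface $S=\{q=c=0\}$ is a very general K3 surface of degree $6$. Thus $\mathrm{Pic}(S)=\Z h$ with $h^2=6$, and $S$ has no nontrivial birational automorphism. The curve $C=S\cap\{f=0\}$ has genus $76$.

Blowing up the quadric $Q=\{q=t=0\}$ in the total space gives a semistable family $\cX$ with central fiber $Y_1\cup_S Y_2$. Here $Y_1$ is the blowup of $Q$ along $C$, and $Y_2$ is the cubic. The limit mixed Hodge structure $H$ on $\HH^3(X_t,\Q)$ has graded pieces
$$W_2H=\HH^2(S)/h,\qquad \Gr_3H=\HH^1(C)(-1)\oplus \HH^3(Y_2),\qquad \Gr_4H\cong W_2H(-1).$$
The Hodge structures $W_2H$, $\HH^1(C)$ and $\HH^3(Y_2)$ are simple, by the usual monodromy argument. Their ranks are $21$, $152$ and $10$.

The fiber $X_t$ contains a circle bundle over $S$. A class $\gamma\in \HH_2(S,\Z)$ therefore has a \emph{tube} $\tau(\gamma)\in \HH_3(X_t,\Z)=\HH^3(X_t,\Z)$, and the tubes span $W_2H$. Fix a unimodular sublattice $P\subset h^\perp$ of rank $20$. All curves on $S$ are multiples of $h$, so a class in $P$ can be represented by a cycle avoiding any given curve.

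\begin{lemma}\label{socle}
Every nonzero mixed Hodge substructure of $H$ contains $W_2H$.
\end{lemma}

\begin{proof}
We have $W_3H=\HH^3(Y_1\cup Y_2)$, and the preimage of $\HH^3(Y_i)$ in it is the extension
$$0\to W_2H\to \HH^3(Y_i,S)\to \HH^3(Y_i)\to 0.$$
Let $H'\neq 0$ be a substructure not containing $W_2H$, so that $H'\cap W_2H=0$. If $W_3H'\neq0$, then one of these two extensions splits. If $W_3H'=0$, then $H/W_2H$ splits, and so does its dual $W_3H$. It is thus enough to show that the dual extensions $\HH^3(Y_i\setminus S)$ do not split.

Keep $S$ fixed and deform $Y_i$, by moving $f$ if $i=1$ and by adding multiples of $q$ to $c$ if $i=2$. Suppose that the extension splits for very general members. By countability, $\HH^3(Y_i)$ then has locally a flat complement which is a Hodge substructure. This complement contains $F^3$, which is spanned by the logarithmic form $\omega$. Hence it contains the derivatives of $[\omega]$.

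Normalize $\omega$ to have constant residue. Its derivatives then also lie in $\HH^3(Y_i)$, so they vanish. But modulo $F^3$ they are the Kodaira--Spencer classes in $\HH^1(\Omega^2_{Y_i}(\log S))\cong \HH^1(T_{Y_i}(-\log S))$, and $Y_i$ varies in moduli. This is a contradiction.
\end{proof}

\subsection{The minimal model}

Choose any branch of $M'$ over a punctured neighborhood of $t=0$. We allow finite base changes and continue to write $t$ for the parameter. Thus $\cX$ has local equation $xy=t^e$ along $S$.

Threefolds of Kodaira dimension zero have good minimal models. By semistable reduction and \cite[Theorem 1.1]{HX}, the family $X'_t$ has a projective birational model $\cV$ such that $V_0$ is reduced, $(\cV,V_0)$ is dlt, and $K_\cV\sim_\Q0$ near $V_0$.

We identify the dual complex of a central fiber with its \emph{skeleton}, the set of quasi-monomial valuations $v$ of log discrepancy zero with $v(t)=1$, as in \cite{NX}. The skeleton of $\cX$ is the segment of monomial valuations along $S$ with $0\leq v(x)\leq e$.

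\begin{lemma}\label{graph}
The skeleton of $\cV$ is the preimage of the skeleton of $\cX$. It is a connected graph with at least one edge, and each double surface of $V_0$ is isomorphic to $S$.
\end{lemma}

\begin{proof}
Let $\Omega$ generate the relative canonical bundle of $\cX$. The divisor of $\varphi^*\Omega\wedge dt/t$, as a section of $K_\cV+V_0$, is vertical and numerically trivial. It is therefore $kV_0$ for some integer $k$. If $v'$ is a vertical valuation of $\cV$ and $v$ is its restriction, the ramification formula gives
$$A_{\cV,V_0}(v')+k\,v'(t)=A_{\cX,X_0}(v).$$
Both log discrepancy functions are nonnegative and attain zero, so $k=0$. This proves the first claim and shows that $K_\cV+V_0\sim0$.

Restriction preserves the rational rank of a valuation. So $V_0$ has double surfaces, but no triple intersections. The function field of a double surface $S'$ is the residue field of an irrational point of the corresponding edge, hence is finite over $\C(S)$. By adjunction, $S'$ is klt with $K_{S'}\sim 0$, so it has canonical singularities. By Theorem \ref{KK}, its minimal resolution is $S$. As $S$ contains no $(-2)$-curves, $S'=S$.
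\end{proof}

Let $Y$ be a component of $V_0$, and let $\partial Y$ be the disjoint union of the double surfaces on it. Then $Y$ is normal with rational singularities, and $K_Y+\partial Y\sim0$.

\begin{lemma}\label{component}
The threefold $Y$ is smooth along $\partial Y$. There is a morphism $\rho:Y\to Z$ with $R\rho_*\OO_Y=\OO_Z$, of one of the following types.

$(1)$ We have $Z=S$, the general fiber is $\PP^1$, and $\partial Y$ consists of two sections.

$(2)$ The morphism $\rho$ is birational and embeds $\partial Y=S$ as an ample anticanonical divisor of $Z$. The threefold $Z$ has canonical singularities and is smooth along $S$.
\end{lemma}

\begin{proof}
The ideal sheaf of the smooth surface $\partial Y$ is $\omega_Y$, and $Y$ is Cohen--Macaulay. At a point of $\partial Y$, cut by two functions which restrict to coordinates on $\partial Y$. We obtain a one-dimensional Cohen--Macaulay local ring $(A,\mathfrak m)$ with canonical module $\mathfrak m$. Hence $\mathrm{Hom}(\mathfrak m,\mathfrak m)=A$. If $A$ were not regular, we would have $\mathrm{Hom}(\mathfrak m,\mathfrak m)=\mathrm{Hom}(\mathfrak m,A)\supsetneq A$. So $Y$ is smooth along $\partial Y$. In particular $K_Y$ is Cartier, and $Y$ is canonical.

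Let $\rho:Y\to Y'$ contract a $K_Y$-negative extremal ray, so that $\partial Y$ is $\rho$-ample. If $Y'$ is a point, then $Y$ itself is as in $(2)$. Assume that it is not. A component of $\partial Y$ cannot be mapped to a point, since its normal bundle would then be ample. As $S$ has Picard number one, $\rho$ is finite on $\partial Y$.

If $Y'$ is a surface, then $\partial Y\to Y'$ has degree two. Since $S$ has no involution, we are in case $(1)$.

Otherwise $\rho$ is birational. Then $R^1\rho_*\omega_Y=0$ shows that $\OO_{Y'}\to\rho_*\OO_{\partial Y}$ is surjective, so $\rho$ embeds $\partial Y$. The threefold $Y'$ has rational singularities and $K_{Y'}+\partial Y\sim 0$. We repeat the argument with $Y'$, which has smaller Picard number.
\end{proof}

\begin{lemma}\label{chain}
The map of skeleta is a bijection. In particular $V_0$ is a chain, with ends of type $(2)$ and all other components of type $(1)$.
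\end{lemma}

\begin{proof}
By Lemma \ref{component}, the skeleton of $\cV$ is a segment or a circle. Orient it. At the generic point of each double surface write $t=x'y'$, where $v'(x')$ increases in the positive direction.

The residue of $\varphi^*\Omega$ with respect to $dx'/x'$ is a nonzero $2$-form $\sigma'$ on $S$. It is the same for all edges, because a logarithmic form on a component of type $(1)$ has opposite residues along the two sections. Let $\sigma$ be the residue of $\Omega$ with respect to $dx/x$.

The function $v'\mapsto v'(x)$ is continuous and piecewise linear. If its slope at an irrational point $v'$ is $\mu$, then
$$x=u\,t^b(x')^\mu+\text{terms of higher valuation},$$
where $u$ is a unit. Taking residues gives $\sigma'=\mu\sigma$. Here all identifications with $S$ agree, since $S$ has no automorphisms. The slope is therefore a nonzero constant. This excludes the circle and proves injectivity.
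\end{proof}

\subsection{The two ends}

Let $Z_1,Z_2$ be the Fano threefolds attached to the ends of the chain. Write $n_ih$ for the normal bundle of $S$ in $Z_i$. The singularities of $Z_i$ miss the ample divisor $S$, so they are isolated.

For a projective threefold $Z$ with isolated singularities, $\IH^3(Z)$ is the image of $\HH^3_c(Z_{\rm reg})\to \HH^3(Z_{\rm reg})$. This map factors through $\HH^3$ of any smoothing of $Z$, which bounds the rank of $\IH^3(Z)$.

\begin{lemma}\label{ends}
Let $Z=Z_i$ and $n=n_i$. Then $n\leq 3$, and $\IH^3(Z)$ has rank at most $40$. If $n=3$, then $Z$ is the quadric $Q$. If $n=2$ and $\IH^3(Z)$ has rank at least $10$, then $Z$ is a smooth cubic.
\end{lemma}

\begin{proof}
By the Lefschetz theorem for quasi-projective varieties \cite[II.1.2]{GM}, the pair $(Z_{\rm reg},S)$ is $2$-connected. So $\HH^2(Z_{\rm reg},\Z)\to \HH^2(S,\Z)$ is injective with torsion-free cokernel. By the Kummer sequence, $S\sim nL$ for a Weil divisor $L$ restricting to $h$.

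Kawamata--Viehweg vanishing and duality give $\HH^1(Z,\OO(kL))=0$ for all $k$. Let $w$ be the equation of $S$, of degree $n$. The section ring of $L$ reduces modulo $w$ to that of $h$. It is therefore
$$\C[x_0,\dots,x_4,w]/(q+\alpha w,\ c+\beta w),$$
with $\alpha,\beta$ of degrees $2-n$ and $3-n$. If $\alpha=\beta=0$, then $Z$ is a cone over $S$, whose vertex is not a rational singularity. Hence $n\leq 3$, and $n=3$ gives $Z=Q$. If $n=1$, then $Z$ is a $(2,3)$ complete intersection in $\PP^5$, whose smoothings have $b_3=40$.

Let $n=2$. If $\alpha\neq0$, then $Z$ is a cubic, and its smoothings have $b_3=10$. When $Z$ is singular, a smoothing has a nonzero vanishing cycle, so the rank of $\IH^3(Z)$ is less than $10$.

If $\alpha=0$, then $\beta$ is a nonzero linear form. In this case the blowup $\tilde Q$ of $Q$ along the integral curve $S\cap\{\beta=0\}$ has a birational morphism to $Z$. So $\IH^3(Z)$ is a summand of $\IH^3(\tilde Q)$. The threefold $\tilde Q$ has isolated singularities, and it is smoothed by the blowups of $Q$ along smooth curves of genus $4$. The rank is thus at most $8$.
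\end{proof}

Let $W_0=Z_1\cup_SZ_2$. The morphisms of Lemma \ref{component} glue to $\rho:V_0\to W_0$, with $R\rho_*\OO=\OO$. The divisors $6L$ glue to an ample line bundle $A$ on $W_0$. By Mayer--Vietoris,
$$\HH^1(W_0,A^k)=\HH^2(W_0,A^k)=0\quad\text{for all }k\geq 0.$$
Hence $\rho^*A$ extends to $\cV$ after an \'etale base change, and the sections of its powers lift. They define a birational morphism $\cV\to\cW$ onto a normal projective family with central fiber $W_0$.

Along $S$, the family $\cW$ is a deformation of a normal crossing. It thus has local analytic equations
\begin{equation}\label{local}
x'y'=t^m\bigl(F(p)+O(t)\bigr),\qquad p\in S,
\end{equation}
with $m\geq1$. Here $F$ is a nonzero global section of the tensor product of the two normal bundles. Put
$$D=\{F=0\}\in|(n_1+n_2)h|,\qquad \Sigma=D\cup\mathrm{Sing}\,Z_1\cup \mathrm{Sing}\,Z_2.$$
For $\gamma\in P$ there is again a tube $\tau'(\gamma)$, lying in the smooth locus of $W_t$.

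\begin{lemma}\label{tubes}
Let $\gamma,\gamma'\in P$.

$(a)$ We have $\varphi^*\tau(\gamma)=\pm\tau'(\gamma)$.

$(b)$ For some $r\geq1$ there is a $3$-cycle in $W_t$, staying away from $\Sigma$ as $t\to 0$, whose intersection number with each $\tau'(\gamma)$ is $r(\gamma\cdot\gamma')$. If $Z_1$ and $Z_2$ are smooth quadrics or cubics, we may take $r=1$.
\end{lemma}

\begin{proof}
$(a)$ Let $v$ be an irrational point of the skeleton of $\cX$. By Lemmas \ref{graph} and \ref{chain}, it has a unique extension $v'$, with the same residue field. The index of the value groups is therefore $\delta$. Since $\cV\to\cW$ is crepant, $v'$ is monomial in the coordinates of \eqref{local}.

Consider the region $|x'|=|t|^a$ with $a$ close to $v'(x')$, over a compact subset of a suitable dense open set of $S$. For small $t$, the map $\varphi$ is there a small perturbation of
$$(p,x')\longmapsto \bigl(p,\ u(p)\,t^b(x')^{\pm\delta}\bigr).$$
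This is a covering of degree $\delta=\deg\varphi$, so it accounts for the whole preimage of a tube. That preimage is a single tube.

$(b)$ The image of $\HH^2(Z_{i,\rm reg},\Q)$ in $\HH^2(S,\Q)$ is the same as that of a resolution of $Z_i$. A resolution has no $2$-forms, so this image is $\Q h$. Hence a multiple $r\gamma'$ bounds in both $Z_{i,\rm reg}$. For a smooth quadric or cubic we have $\HH_2=\Z$, and we can take $r=1$.

Represent $r\gamma'$ in $S\setminus D$. It lifts to the circle bundle, because $h\cdot\gamma'=0$. Since $\HH_1(S)=0$, the map $\HH_2(Z_{i,\rm reg}\setminus S)\to \HH_2(Z_{i,\rm reg})$ is injective. So the lift bounds a $3$-chain on each side of the circle bundle in $W_t$. With a suitable orientation, the difference of the two chains is the required cycle.
\end{proof}

\begin{proposition}\label{bound}
For general $t$, the threefold $X'_t$ has a smooth projective model with $b_3\leq 260$. Moreover, $\gamma\mapsto\varphi^*\tau(\gamma)$ is injective on $P/\ell P$ for every prime $\ell$.
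\end{proposition}

\begin{proof}
Take a resolution of the general fiber of $\cW$ which is an isomorphism over its smooth locus. Pulling back to it and restricting gives a morphism of mixed Hodge structures \cite{Sa}
$$H\longrightarrow {\mathbb H}^3(W_0\setminus\Sigma,\ \psi\Q),$$
where $\psi$ denotes nearby cycles. By Lemma \ref{tubes}, it does not kill $W_2H$. By Lemma \ref{socle}, it is injective.

Off $\Sigma$, the cohomology sheaves of $\psi\Q$ are $\Q$ in degree $0$ and $\Q_S(-1)$ in degree $1$. The target is therefore built from subquotients of
$$\HH^2(S\setminus D),\qquad \HH^3(Z_i\setminus\Sigma),\qquad \HH^2(S\setminus D)(-1).$$
The weight $3$ part of the first group is $\bigoplus \HH^1(\tilde D_j)(-1)$, where $\tilde D_j$ are the normalizations of the components of $D$. That of the second is a quotient of $\IH^3(Z_i)$. The third has weights at least $4$. Thus the two simple factors of $\Gr_3H$, of ranks $152$ and $10$, each occur in some $\HH^1(\tilde D_j)(-1)$ or some $\IH^3(Z_i)$.

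By Lemma \ref{ends}, the factor of rank $152$ comes from a component of $D$. A curve in $|jh|$ has arithmetic genus $3j^2+1$, so this component has $j\geq5$. Hence $\{n_1,n_2\}$ is $\{2,3\}$ or $\{3,3\}$, and $D$ is reduced. In the first case $D$ has genus exactly $76$, so the factor of rank $10$ comes from an end. That end is then a smooth cubic.

In both cases the ends are smooth quadrics or cubics. Since $P$ is unimodular, Lemma \ref{tubes} gives the second assertion.

Now $L$ is Cartier on $W_0$. Its section ring is $\C[x_0,\dots,x_4]/(qc')$ for a cubic $c'$, or
$$\C[x_0,\dots,x_4,w]/\bigl(q,\ w(w-c)\bigr).$$
Extending $L$ and lifting sections as before, we see that $W_t$ is a quintic or a $(2,6)$ complete intersection in $\PP(1^5,3)$. The smooth members of these families have $b_3=204$ and $b_3=260$.

Since $D$ is reduced, \eqref{local} shows that the singularities of $W_t$ are isolated, of the form $x'y'=G(u_1,u_2)$. Thus $\IH^3(W_t)$ has rank at most $260$.

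To resolve such a point, first blow up singular points until $G$ is a monomial times a unit. This is possible because each step blows up the $(u_1,u_2)$-plane. Then resolve the remaining toroidal singularities, which lie at points and along rational curves. All the exceptional divisors are rational. By the decomposition theorem, the third cohomology of this resolution is $\IH^3(W_t)$.
\end{proof}

\subsection{Monodromy}

We use the following theorem of Beauville \cite{Be}. The monodromy group $\Gamma$ of quintic threefolds is the subgroup of $\mathrm{Sp}(204,\Z)$ preserving a quadratic form $\mathsf q$ modulo $2$ which refines the intersection form. Consequently, for an odd prime $\ell$, the group $\Gamma$ is transitive on the nonzero vectors modulo $\ell$. Modulo $2$, it is transitive on the nonzero vectors with $\mathsf q=0$.

\begin{proof}[Proof of Theorem \ref{dominate}]
Let $\ell$ be a prime dividing $\delta$. Fix a point of $M'$ over a general member $X_t$ of the pencil, with $t$ small. Let $K$ be the kernel of $\varphi^*$ modulo $\ell$.

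Modulo $\ell$, the image of $\varphi^*$ is isotropic. By Proposition \ref{bound}, we may regard it as lying in a symplectic space of dimension at most $260$. Therefore
$$\dim K\geq 204-130=74.$$

A loop in $M$ lifts to a path in $M'$, which ends on some branch over the punctured disc. Proposition \ref{bound} applies to every branch. Transporting it back along the path shows that $K$ meets $g\,\tau(P/\ell P)$ trivially for all $g\in\Gamma$.

But $\tau(P/\ell P)$ has dimension $20$. If $\ell=2$, both this space and $K$ contain nonzero vectors with $\mathsf q=0$, since they have dimension at least $3$. For every $\ell$, this contradicts the transitivity above.
\end{proof}

\section{Covering families of maximal dimension}

\subsection{Normal bundles}

In this subsection $X$ is any smooth projective threefold with trivial canonical bundle. Fix a covering family of genus $g$, and shrink $B$ whenever convenient. Let $C=C_b$ be a general member, and let $N$ be the normal sheaf of $C\to X$ modulo torsion.

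The space $V=T_bB$ embeds in $\HH^0(N)$, since the image curves move. It generates $N$ generically, since $f$ is dominant. The following lemma is a simple form of Clifford's theorem in rank two.

\begin{lemma}\label{clifford}
We have $\dim B\leq g+1$. Assume that equality holds and $g\geq2$. Then $C\to X$ is an immersion, $f$ is smooth along $C$, and $V=\HH^0(N)$. Moreover, one of the following holds:

$(1)$ $N\cong\OO_C\oplus K_C$;

$(2)$ $C$ is hyperelliptic with pencil $A$, and $N\cong A^{a}\oplus A^{a'}$ with $a,a'\geq1$ and $a+a'=g-1$.
\end{lemma}

\begin{proof}
Let $N'\subset N$ be the subsheaf generated by $V$. It has rank two, and $\det N'\subset\det N\subset K_C$. A general section vanishes nowhere, so there is an exact sequence
$$0\to\OO_C\to N'\to\det N'\to0.$$
This gives the inequality.

If equality holds, then $\det N'=K_C$, because $|K_C|$ has no base points. So $C\to X$ is an immersion, $N'=N$ and $V=\HH^0(N)$. As $V$ generates $N$ everywhere, $f$ is smooth along $C$.

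The coboundary $\HH^0(K_C)\to \HH^1(\OO_C)$ also vanishes. In other words, the extension class in $\HH^0(K_C^2)^\vee$ kills the image of $\mathrm{Sym}^2\HH^0(K_C)$. If $C$ is not hyperelliptic, the sequence splits by Noether's theorem. If it is, that image is the space of invariant quadratic differentials. Its annihilator is $\HH^1(\PP^1,\OO(1-g))\subset \HH^1(K_C^{-1})$. So $N$ is the pullback of an extension of $\OO(g-1)$ by $\OO$ on $\PP^1$, which gives $(1)$ or $(2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{extremal}]
Assume that $\dim B=g+1$ and $g\geq3$. At a point $(b,p)\in\cC$, the tangent space to the fiber of $f$ projects isomorphically onto the space $V(-p)$ of sections vanishing at $p$.

\emph{Case $(1)$.} The hyperplanes $\HH^0(K_C)\subset V$ define a distribution on $B$, locally the kernel of a $1$-form $\theta$. We have $V(-p)=\HH^0(K_C(-p))$, so $\pi^*\theta$ vanishes on the fibers of $f$. Hence $d\theta$ vanishes on every $\HH^0(K_C(-p))$.

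This means that the restriction of $d\theta$ to $\HH^0(K_C)$ is divisible by each evaluation functional. As $g\geq3$, three of these are independent, so the restriction is zero. The distribution is therefore integrable.

Its leaves are algebraic. Indeed, the component of $f^{-1}(f(C_b))$ containing $C_b$ is swept out by fibers of $f$ meeting $C_b$. Near $C_b$ it thus projects into the leaf through $b$. Its projection contains smooth germs of dimension $g-1$ at $b$ with infinitely many tangent spaces, so it has dimension $g$.

The map $f$ has rank $2$ over a leaf, so the curves of a leaf sweep out a surface. Let $T$ be a resolution of a general one. These surfaces cover $X$, so $p_g(T)\geq1$. The curves lift to $T$ and move there in dimension $g$. Their normal sheaves modulo torsion thus have $g$ sections, hence degree at least $2g-2$. This forces $K_T\cdot C=0$. Since $C$ is nef and big on $T$, the Kodaira dimension of $T$ is zero. So $T$ is birational to a K3 or abelian surface, which is $(a)$.

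\emph{Case $(2)$.} Let $\iota$ be the fiberwise hyperelliptic involution of $\cC$. All sections of $N$ come from $\PP^1$, so $V(-p)=V(-\iota p)$. We claim that $f\iota$ is locally constant on a general fiber $\Phi$ of $f$.

The differential of $f\iota$ maps the tangent space of $\Phi$ at $(b,p)$ into the tangent line of $C_b$ at $\iota p$. If the claim fails, then $f\iota$ maps $\Phi$ onto a curve, to which all these $C_b$ are tangent. Along a fiber of this map, the curves $C_b$ pass through a fixed point with a fixed tangent line. So a hyperplane of $V(-\iota p)$ lies in $V(-2\iota p)$. However, the latter space has codimension two in the former, since $a,a'\geq1$. This proves the claim.

The image of $(f,f\iota)$ in $X\times X$ is therefore a threefold. Exchanging the factors gives an involution of it which induces $\iota$. Let $X^\nu$ be the normalization of $X$ in its function field. Then $f$ factors through $X^\nu$. As $f$ is smooth along $C$, the map $X^\nu\to X$ is \'etale along the image of $C$. On a resolution $X'$ of the singularities of $X^\nu$, the divisor $K_{X'}$ is effective and $K_{X'}\cdot C=0$.

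For general $p,p'$ the map $V\to N_p\oplus N_{p'}$ is surjective. So two general points of $X'$ are joined by one of the curves. A pluricanonical divisor through the first point would contain this curve, and hence the second point. Thus no pluricanonical system moves, and $X'$ has Kodaira dimension zero. This is $(b)$.
\end{proof}

\begin{rem}
For $g=2$ the distribution in case $(1)$ may be a contact structure. This happens for the preimages of lines in a double cover of a quadric threefold branched along a sextic section. We do not know how to exclude this possibility for the quintic.
\end{rem}

\subsection{Surfaces sweeping out the quintic}

Let $R$ be the Jacobian ring of a smooth quintic $X$. Then $R^5\cong \HH^1(T_X)\cong \HH^{2,1}(X)$ has dimension $101$, and it is dual to $R^{10}\cong \HH^{1,2}(X)$. We need a symmetrizer lemma in the sense of Donagi, for subspaces of fairly large codimension.

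\begin{lemma}\label{symm}
Let $X$ be general, and let $U\subset R^5$ have codimension at most $19$. If $\alpha:U\to R^5$ is linear and $u\,\alpha(u')=u'\alpha(u)$ for all $u,u'\in U$, then $\alpha$ is a scalar multiple of the inclusion. In particular, $U$ annihilates no nonzero element of $R^5$.
\end{lemma}

\begin{proof}
The existence of a nonscalar $\alpha$ is a closed condition on $(X,U)$, and Grassmannians are proper. So it suffices to treat the Fermat quintic, where $R=\C[x_0,\dots,x_4]/(x_i^4)$. The diagonal torus acts on this ring. By Borel's fixed point theorem, we may assume that $U$ is spanned by monomials. We may also assume that $\alpha$ is a nonscalar eigenvector, so $\alpha(m)=c_mx^\lambda m$ for a fixed Laurent monomial $x^\lambda$ of degree zero.

If $\lambda\neq0$, let $A$ and $K$ be the image and the kernel of $\alpha$. Then $\dim A\leq 61$, which is the number of monomials in $R^5$ divisible by a given variable. If $\lambda=0$, let $A$ be the smallest eigenspace and $K$ the sum of the others. In both cases $A$ is spanned by monomials, $1\leq\dim A\leq61$ and $K\cdot A=0$. By duality,
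\begin{equation}\label{growth}
\dim (A\cdot R^5)\leq\operatorname{codim}K\leq\dim A+19.
\end{equation}

By the Clements--Lindstr\"om theorem \cite{CL}, among monomial subspaces of given dimension, $\dim(A\cdot R^5)$ is smallest for the initial lexicographic segment. Counting monomials gives the following values for lexicographic ideals $I$.
$$\begin{array}{c|ccccc}
I&(x_0^3x_1^2)&(x_0^3x_1)&(x_0^3)&(x_0^3,x_0^2x_1)&(x_0^2,x_0x_1)\\ \hline
\dim I^5&1&4&10&20&49\\
\dim I^{10}&24&34&40&68&90
\end{array}$$
Here superscripts denote graded pieces. It follows that $\dim(A\cdot R^5)\geq\dim A+20$ whenever $1\leq\dim A\leq70$, contradicting \eqref{growth}.

For the last assertion, a nonzero element annihilated by $U$ would give an $\alpha$ of rank one.
\end{proof}

\begin{proposition}\label{sweep}
A very general quintic threefold is not swept out by rational images of K3 or abelian surfaces.
\end{proposition}

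\begin{proof}
Otherwise there is a smooth morphism $G\to M$ of relative dimension one, where $M$ is open in the space of quintics, and a smooth projective family of morphisms $T_s\to X_s$ for $s\in G$. Each $T_s$ is birational to a K3 or abelian surface, and the surfaces in a fiber of $G\to M$ sweep out the quintic.

Let $\mathbb H$ be the variation of Hodge structure $\HH^3(X_s,\Q)$. Let $\mathbb T\subset \HH^2(T_s,\Q)$ be the generically transcendental part. Both are simple at a very general point, and $\mathbb T$ has $h^{2,0}=1$ and $h^{1,1}\leq19$. The map $\HH^3(X_s)\to \HH^3(T_s)$ is zero, since the target has no $(3,0)$ part. So a quotient of the relative cohomology $\HH^3(X_s,T_s)$ is an admissible variation of mixed Hodge structure
$$0\to\mathbb T\to\mathbb E\to\mathbb H\to0.$$
Its twisted dual is an extension $0\to\mathbb H\to\mathbb E'\to\mathbb T(-1)\to0$. We first show that these split at a very general point $s$.

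Let $J\subset G$ be the smooth locus of the component through $s$ of a fiber of the period map of $\mathbb T$. It is algebraic, of codimension at most $19$. After a finite \'etale cover, $\mathbb T$ is constant on $J$. Lift the constant class $\sigma$ of a $2$-form locally to a section $\tilde\sigma$ of $F^3\mathbb E'$. Then $\nabla\tilde\sigma$ is a closed $1$-form on $J$ with values in $F^2\mathbb H$. Modulo $F^3$ it gives a map $\alpha:T_sJ\to R^5$. If $\kappa:T_sJ\to R^5$ is the Kodaira--Spencer map, closedness implies
$$\kappa(v)\,\alpha(v')=\kappa(v')\,\alpha(v).$$

The image of $\kappa$ has codimension at most $19$. By Lemma \ref{symm}, $\alpha$ vanishes on $\ker\kappa$ and is a multiple of $\kappa$. The same holds on a dense open subset of $J$.

Let $\Omega$ be a local generator of $F^3\mathbb H$. After subtracting a multiple of $\Omega$ from $\tilde\sigma$, we have $\nabla\tilde\sigma=\eta\otimes\Omega$ for a $1$-form $\eta$. Closedness now gives $\eta\wedge\kappa=0$, so $\eta=0$. Thus $\tilde\sigma$ is flat. It is the only flat lift in $F^3\mathbb E'$, so it is invariant under the monodromy of $J$.

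By the theorem of the fixed part \cite{SZ}, the invariants form a mixed Hodge substructure of $\mathbb E'_s$. This substructure meets the simple Hodge structure $\mathbb H_s$ trivially, because $\kappa\neq0$. It surjects onto the simple Hodge structure $\mathbb T_s(-1)$, because its complexification contains $\tilde\sigma$. So the extension splits at $s$.

There are only countably many rational splittings. Hence on some ball in $G$ there is a flat splitting $\mathbb H\to\mathbb E$ which respects the Hodge filtration. Restrict to a fiber of $G\to M$, where $X$ and $\Omega$ are constant. The relative class of $\Omega$ is its unique lift to $F^3\mathbb E$, so this class is flat. However, its derivative is the holomorphic $2$-form on $T_s$ obtained by contracting $\Omega$ with the normal vector field of the family. That form is nonzero, since the surfaces sweep out $X$.
\end{proof}

\subsection{The bound for the quintic}

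\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $X$ has a covering family of genus $g\geq3$ and dimension greater than $g$, and apply Theorem \ref{extremal}. Case $(a)$ contradicts Proposition \ref{sweep}. In case $(b)$, Theorem \ref{dominate} shows that $X$ itself has a nontrivial birational involution. A birational automorphism of $X$ is an isomorphism in codimension one and preserves the hyperplane class, so it is linear. But a general quintic has no nontrivial linear automorphism.

It remains to prove that equality occurs. Let $\{f_0=0\}$ be an integral quintic in the plane $x_3=x_4=0$, with $j\leq3$ nodes $p_i$ in general position and no other singularities. Take the smooth threefold $f_0+x_3a+x_4a'=0$, with $a,a'$ general quartics.

A first order deformation of the plane is a pair $(l,l')$ of linear forms. It preserves the nodes exactly when $la+l'a'$ vanishes at the $p_i$. These conditions are independent. So the $j$-nodal plane sections form a smooth family of dimension $6-j$ and genus $6-j$, which persists on nearby quintics.

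For $j=2$, in a suitable basis of $\OO(1)^{\oplus 2}$, the tangent space of this family is
\begin{equation}\label{binodal}
\HH^0({\mathscr I}_{p_1}(1))\oplus \HH^0({\mathscr I}_{p_2}(1)).
\end{equation}
This space generates $\OO(1)^{\oplus2}$ generically, and so does each of its hyperplanes. Hence the family is covering for all $j\leq3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{points}]
A curve through $k\geq2$ very general points belongs to a covering family of dimension at least $2k\geq4$. By Lemma \ref{clifford} its genus $g$ is at least $3$, so Theorem \ref{main} gives $g\geq2k$.

Three general points lie on a smooth plane section, which has genus $6$. The space \eqref{binodal} maps isomorphically onto the sum of the fibers of $\OO(1)^{\oplus2}$ at two general points. So two general points of $X$ lie on a binodal plane section, which has genus $4$.
\end{proof}

\begin{thebibliography}{Vo04}

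\bibitem[AA]{AA} D. Arapura and S. Archava, \emph{Kodaira dimension of symmetric powers}, Proc. Amer. Math. Soc. \textbf{131} (2003)

\bibitem[Be]{Be} A. Beauville, \emph{Le groupe de monodromie des familles universelles d'hypersurfaces et d'intersections compl\`etes}, Lecture Notes in Math. \textbf{1194}, 8--18 (1986)

\bibitem[Ch]{Ch} X. Chen, \emph{Rational self maps of Calabi-Yau manifolds}, Clay Math. Proc. \textbf{18} (2013); see also \emph{Self rational maps of K3 surfaces}, arXiv:1008.1619

\bibitem[Cl]{Cl} H. Clemens, \emph{Curves on higher-dimensional complex projective manifolds}, Proc. Int. Cong. Math., Berkeley, 634--640 (1986)

\bibitem[CL]{CL} G. Clements and B. Lindstr\"om, \emph{A generalization of a combinatorial theorem of Macaulay}, J. Combin. Theory \textbf{7}, 230--238 (1969)

\bibitem[Co]{Co} E. Cotterill, \emph{Rational curves of degree 11 on a general quintic 3-fold}, Quart. J. Math. \textbf{63}, 539--568 (2012)

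\bibitem[GM]{GM} M. Goresky and R. MacPherson, \emph{Stratified Morse theory}, Springer (1988)

\bibitem[Gr]{Gr} M. Green, \emph{Griffiths' infinitesimal invariant and the Abel-Jacobi map}, J. Diff. Geom. \textbf{29}, 545--555 (1989)

\bibitem[HX]{HX} C. Hacon and C. Xu, \emph{Existence of log canonical closures}, Invent. Math. \textbf{192}, 161--195 (2013)

\bibitem[KK]{KK} I. Karzhemanov and G. Konovalov, \emph{Rational maps and K3 surfaces}, arXiv:1910.06655

\bibitem[NX]{NX} J. Nicaise and C. Xu, \emph{The essential skeleton of a degeneration of algebraic varieties}, Amer. J. Math. \textbf{138} (2016)

\bibitem[Sa]{Sa} M. Saito, \emph{Mixed Hodge modules}, Publ. RIMS \textbf{26}, 221--333 (1990)

\bibitem[SZ]{SZ} J. Steenbrink and S. Zucker, \emph{Variation of mixed Hodge structure I}, Invent. Math. \textbf{80}, 489--542 (1985)

\bibitem[Vo03]{Vo03} C. Voisin, \emph{On some problems of Kobayashi and Lang; algebraic approaches}, Current Developments in Mathematics 2003, 53--125

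\bibitem[Vo04]{Vo04} C. Voisin, \emph{A geometric application of Nori's connectivity theorem}, Ann. Sc. Norm. Super. Pisa (5) \textbf{3} (2004)

\bibitem[Za]{Za} A. Zahariuc, \emph{Deformation of quintic threefolds to the chordal variety}, arXiv preprint (2015)

\end{thebibliography}
\end{document}
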